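\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\title[Uniform Estimates for Non-colliding Particles]{Non-colliding
Brownian Particles: Sharp Estimates for All Times, All Starting Points,
and All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grabiner showed that $n$ Brownian particles on a line avoid collision up
to time $t$ with probability asymptotic to
$c_n\prod_{i<j}(x_i-x_j)/\sqrt t$, when $n$ and the starting point $x$
are fixed. We show that for every $n$, $x$ and $t$ the probability
equals $c_n\prod_{i<j}(x_i-x_j)/\sqrt{t+\theta(x_i-x_j)^2/(n+1)}$, where
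$\theta$ lies between $1/2$ and an absolute constant. The value $1/2$ is
optimal for every $n$. This gives the exact range of validity of the
asymptotic formula, and the size of its error everywhere. We also show
that the asymptotic formula, minimized over the ways of dividing the
particles into blocks, determines every quantile of the collision time
up to an absolute constant factor. The first result has an analogue for
all finite Coxeter groups and the second for all Weyl groups, with
constants independent of the group.
\end{abstract}
\maketitle

\section{Introduction}

Start $n\ge2$ independent standard Brownian particles at
$x_1>\cdots>x_n$, and let $P(x,t)$ be the probability that no two have
met by time $t$. The main theorem of Grabiner~\cite[Theorem 1]{Gr}
states that, for fixed $n$ and $x$ and as $t\to\infty$, this probability
is asymptotic to
\[
G(x,t)=c_n\prod_{i<j}\frac{x_i-x_j}{\sqrt t},\qquad
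c_n=\prod_{k=1}^{n-1}\frac{1}{2^k\,\Gamma(1+k/2)}.
\]
We prove the following results, which place no restriction on $n$, $x$
or $t$. Throughout, $K$ is an absolute constant whose value may change
from one occurrence to the next.

\begin{thm}\label{main}
For all $n$, $x$ and $t>0$,
\[
P(x,t)=c_n\prod_{i<j}
\frac{x_i-x_j}{\sqrt{t+\theta\,(x_i-x_j)^2/(n+1)}}
\]
for some $\theta=\theta(x,t)$ with $1/2\le\theta\le K$. For each $n$ and
$x$ we have $\theta\to1/2$ as $t\to\infty$, so the constant $1/2$ is
optimal.
\end{thm}

\begin{thm}\label{range}
Let $\nu=\sum_{i<j}(x_i-x_j)^2/(4(n+1)t)$. Then
\[
e^{-\nu}\le\frac{P(x,t)}{G(x,t)}\le
\min\left\{\frac1{\sqrt{1+2\nu}},\
\exp\left(-\nu+\frac{\sum_{i<j}(x_i-x_j)^4}{16(n+1)^2t^2}\right)\right\}.
\]
In particular, along any sequence of triples $(n,x,t)$, we have
$P\sim G$ if and only if $\sum_i(x_i-\bar x)^2=o(t)$, where $\bar x$ is
the mean of the $x_i$.
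\end{thm}

\begin{thm}\label{hazard}
For any $x$ and any $\lambda>0$, the ratio
\[
P(x,t)\bigg/\prod_{i<j}\frac{x_i-x_j}{\sqrt{(x_i-x_j)^2+\lambda t}}
\]
is a nondecreasing function of $t$ if and only if $\lambda\ge2(n+1)$.
\end{thm}

Theorem~\ref{main} determines $\log(G/P)$ up to an absolute constant
factor. When $G$ is much larger than 1, this says little about $P$
itself, which is then governed by clusters of nearby particles. For a
block $I$ of consecutive indices, let $G^*_I(x,t)$ be the formula $G$
for the particles of $I$ alone if $|I|\ge3$. For smaller blocks we use
the exact probabilities: $\erf((x_i-x_{i+1})/(2\sqrt t))$ for
$I=\{i,i+1\}$, and 1 for a single particle.

\begin{thm}\label{blocks}
Let $\Psi(x,t)$ be the minimum of $\prod_IG^*_I(x,t)$ over all
partitions of $\{1,\ldots,n\}$ into blocks of consecutive indices. For
all $n$, $x$ and $t$,
\[
\Psi(x,Kt)\le P(x,t)\le\Psi(x,t).
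\]
\end{thm}

Thus every quantile of the collision time, in either tail, is known up
to an absolute constant factor. For example, suppose that the particles
start one unit apart. Then $P\sim G$ exactly when $t/n^3\to\infty$. We
have $P\sim G\exp(-n^2(n-1)/(48t))$ as soon as $t/n^2\to\infty$. For all
$t\ge1$, $-\log P$ is within an absolute constant factor of
$n^2\log(1+t/n)$.

The particle model is Brownian motion in the chamber of the group
$A_{n-1}$, and Grabiner also gives asymptotics for $B_n$ and $D_n$. We
extend Theorem~\ref{main} to every irreducible finite Coxeter group,
without the optimal constant (Theorem~\ref{mainW}). We extend
Theorem~\ref{blocks} to every Weyl group (Theorem~\ref{blocksW}).

The problem is well understood in a fixed dimension. The exponent
$n(n-1)/4$ goes back to Fisher~\cite{Fi}. DeBlassie~\cite{DeB} and
Ba\~nuelos and Smits~\cite{BS} give series expansions for general cones.
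Doumerc and O'Connell~\cite{DO} give exact Pfaffian formulas and
asymptotics for chambers of finite reflection groups; these formulas are
signed sums with heavy cancellation. It is also known that, for a fixed
chamber, $P\sim G$ uniformly for $|x|=o(\sqrt t)$;
see~\cite{DW,KS}. The asymptotic formula has been extended to particles
with drift~\cite{PR} and to random walks~\cite{EK,DW,KS}.

Two-sided estimates for all $x$ and $t$ in a fixed chamber follow from
the work of Varopoulos~\cite{Va} and of Gyrya and
Saloff-Coste~\cite{GSC}. Graczyk and Sawyer~\cite{GS} obtain sharp
product estimates for the transition density in each chamber of type
$A$. These estimates hold up to multiplicative constants which depend on
the chamber, so they do not contain the asymptotic formula and do not
apply as $n$ grows.

For growing $n$, the theorem of Guionnet and Zeitouni~\cite{GZ} on
spherical integrals describes the logarithm of the transition density,
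to within $o(n^2)$, by a variational problem. It applies when the
positions, divided by $\sqrt{nt}$, have limiting distributions. Denisov,
FitzGerald and Wachtel~\cite{DFW} study a slowly growing number of
random walks conditioned never to collide. We know of no earlier
estimate of $P$ which is sharp simultaneously in $n$, $x$ and $t$.

The paper proceeds as follows. Section 2 fixes the notation and lists
the results we quote. Section 3 derives two formulas for $P$. In section
4 we use random matrices to prove Theorems \ref{range} and~\ref{hazard}
and the bound $\theta\ge1/2$. Section 5 proves a monotonicity theorem
for all finite Coxeter groups. In section 6 we complete the proofs of
Theorems \ref{main} and~\ref{blocks} and their analogues. Section 7
lists what remains open.

\section{Definitions}

Let $W$ be a finite Coxeter group acting on $\R^n$, with positive roots
$\Phi$ and simple roots $\Delta$; see~\cite{Hu} for the standard facts
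we use. We normalize all roots by $|\alpha|^2=2$ and write
$\alpha(x)=(\alpha,x)$. Let $m=|\Phi|$ and $r=|\Delta|$, and let
$m_1,\ldots,m_r$ be the exponents, whose sum is $m$. The open chamber is
$\Ch=\{x:\alpha(x)>0\text{ for all }\alpha\in\Delta\}$, and $\pi$ is the
orthogonal projection on the span of the roots.

For $x\in\Ch$, let $P(x,t)=P(x/\sqrt t,1)$ be the probability that
standard Brownian motion started at $x$ stays in $\Ch$ up to time $t$.
Put
\[
h(x)=\prod_{\alpha\in\Phi}\alpha(x),\qquad
c_W=\prod_{i=1}^r\frac1{2^{m_i}\Gamma(1+m_i/2)},\qquad
G(x,t)=\frac{c_Wh(x)}{t^{m/2}},
\]
and let $R(x)=\log(G(x,1)/P(x,1))$ be the remainder.

If $W$ is irreducible, its Coxeter number is $H=2m/r$. An invariant
quadratic form on the span of the roots is a multiple of $|x|^2$, so
taking traces gives
\begin{equation}\label{casimir}
\sum_{\alpha\in\Phi}\alpha(x)^2=H|\pi x|^2.
\end{equation}
The exponents are less than $H$ and have mean $H/2$. Since
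$(k/(2e))^{k/2}\le\Gamma(1+k/2)\le k^{k/2}$ for integers $k\ge1$, and
$k\log k$ is convex,
\begin{equation}\label{cbound}
(4H)^{-m/2}\le c_W\le(e/H)^{m/2}.
\end{equation}

Each $S\subset\Delta$ generates a subgroup, and we write $\Phi_S$,
$\pi_S$, $c_S$, $P_S$, $G_S$, $R_S$ for its data. Clearly $P\le P_S$.
The quantities $c_S$, $P_S$ and $G_S$ are products over the connected
components of $S$ in the Coxeter graph. If $S=\{\alpha\}$, then
$P_S(x,t)=\erf(\alpha(x)/(2\sqrt t))$.

The positive roots of $A_{n-1}$ are $x_i-x_j$ for $i<j$. Those of $D_n$
are $x_i\pm x_j$, and $B_n$ has in addition the roots $\sqrt2x_i$. The
Coxeter numbers are $n$, $2n-2$ and $2n$ respectively. In type $D_n$,
changing the sign of $x_n$ permutes the simple roots, so we always
assume $x_n\ge0$.

We quote three results. First, by the reflection
principle~\cite[Theorem 5]{Gr}, the density at $y\in\Ch$, at time 1, of
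the motion started at $x$ and killed at the walls is
\begin{equation}\label{refl}
(2\pi)^{-n/2}\sum_{w\in W}\sgn(w)e^{-|x-wy|^2/2}.
\end{equation}
Second, if $Z$ is a standard normal vector, the Macdonald--Mehta--Opdam
identity~\cite{Et} states that for $k\ge0$
\begin{equation}\label{mehta}
\gamma_k:=\E|h(Z)|^{2k}=\prod_{i=1}^r\frac{\Gamma(1+k(m_i+1))}{\Gamma(1+k)}.
\end{equation}
Third, for each $y\in\Ch$ there is a $W$-invariant probability measure
$\mu_y$ on the convex hull of $Wy$ such that
\begin{equation}\label{hc}
\sum_{w\in W}\sgn(w)e^{(x,wy)}=\frac{|W|}{\gamma_1}h(x)h(y)J(x,y),\qquad
J(x,y)=\int e^{(x,z)}d\mu_y(z).
\end{equation}
For Weyl groups this follows from Harish-Chandra's formula~\cite{HC};
for general $W$ see~\cite{Ro,BBO}. For $A_{n-1}$, identifying vectors
with diagonal matrices, we have $J(x,y)=\E\exp\tr(UxU^*y)$, where $U$ is
a Haar-distributed unitary matrix.

\section{The formulas}

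The first formula shows that $P$ is an explicit factor times a
log-convex function. Log-convexity of $J$ has been used for other
inequalities, for example in~\cite{MN}. For $a,b>0$ let
\begin{equation}\label{ell}
\ell(a,b)=\log\frac{(a+b)^2}{4ab}\le\frac{(a-b)^2}{4ab}.
\end{equation}

\begin{lemma}\label{convex}
We have $R(x)\to0$ as $x\to0$, and $R(x)\le|\pi x|^2/2$. For all
$x,y\in\Ch$,
\begin{equation}\label{mid}
-\log P(x,1)\le\frac{|x-y|^2}4+\sum_{\alpha\in\Phi}\ell(\alpha(x),\alpha(y))
-2\log P\left(\frac{x+y}2,1\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ have density proportional to $h(y)e^{-|y|^2/2}$ on $\Ch$, and
let $L(x)=\E J(x,Y)$. By~\eqref{mehta} and the duplication formula,
$\gamma_{1/2}/\gamma_1=c_W$. Integrating~\eqref{refl} over $\Ch$ and
using~\eqref{hc} therefore gives
\begin{equation}\label{PL}
P(x,1)=c_Wh(x)e^{-|x|^2/2}L(x).
\end{equation}
The function $L$ is finite, log-convex and $W$-invariant, with $L(0)=1$.
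This gives the first claim. If $x=\pi x$, the mean of the orbit $Wx$ is
0, so $L(x)\ge1$ by convexity. Since $R$ depends only on $\pi x$, this
gives the second claim. For the third, substitute~\eqref{PL} in
$L((x+y)/2)^2\le L(x)L(y)$ and use $P(y,1)\le1$.
\end{proof}

The second formula is for $A_{n-1}$. It is a form of the matrix integral
of Mehta and Pandey~\cite{MP}, whose ensemble was related to
non-colliding particles by Katori and Tanemura~\cite{KT}. For
$\xi\in\R^n$ write
\[
U\xi U^*=\sA_\xi+i\sB_\xi,
\]
with $\sA_\xi$ real symmetric and $\sB_\xi$ real antisymmetric. Let
$M=U^TU$, a symmetric unitary matrix. Since $2iU^T\sB_\xi U=M\xi-\xi M$,
we have, in the Hilbert--Schmidt norm,
\begin{equation}\label{F}
F_\xi:=4\|\sB_\xi\|^2=2\sum_{i<j}(\xi_i-\xi_j)^2|M_{ij}|^2.
\end{equation}

\begin{lemma}\label{matrix}
For $A_{n-1}$, we have $e^{-R(x)}=\E\,e^{-F_x/8}$.
\end{lemma}

\begin{proof}
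Here $Y$ is distributed as the spectrum of a real symmetric matrix $Z$
with density proportional to $e^{-\|Z\|^2/2}$. Taking $Z$ independent of
$U$, we get $L(x)=\E\exp\tr(UxU^*Z)=\E\exp(\|\sA_x\|^2/2)$. Now
use~\eqref{PL} and $\|\sA_x\|^2+\|\sB_x\|^2=|x|^2$.
\end{proof}

\section{Random matrices and the optimal constant}

In this section $W=A_{n-1}$. We will integrate by parts in the formula
of Lemma~\ref{matrix}. Let $(E_l)$ be an orthonormal basis of the real
symmetric matrices, and let $\partial_l$ be the derivative at
$\epsilon=0$ along $U\mapsto\exp(i\epsilon E_l/2)U$.

\begin{lemma}\label{gamma}
For all $\xi,x\in\R^n$ and all unitary $U$,
\begin{align}
\sum_l\partial_l^2F_\xi
&=2\sum_{i<j}(\xi_i-\xi_j)^2\left(1-(n+1)|M_{ij}|^2\right),\label{lap}\\
\sum_l\partial_lF_\xi\,\partial_lF_x
&\le8\sum_{i<j}(\xi_i-\xi_j)^2(x_i-x_j)^2|M_{ij}|^2.\label{grad}
\end{align}
\end{lemma}

\begin{proof}
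Dropping the subscript $\xi$, we have $\partial_l\sB=\frac12[E_l,\sA]$
and $\partial_l\sA=-\frac12[E_l,\sB]$. Hence
\[
\partial_lF=-4\tr(E_l[\sA,\sB]),\qquad
\partial_l^2F=2\|[E_l,\sA]\|^2-2\|[E_l,\sB]\|^2.
\]
For any matrix $Z$ we have $\sum_lE_lZE_l=\frac12(Z^T+(\tr Z)I)$, and so
$\sum_l[E_l,[E_l,Z]]=(n+1)Z-Z^T-(\tr Z)I$. Therefore
\begin{align*}
\sum_l\partial_l^2F&=2n\|\sA\|^2-2(\tr\sA)^2-2(n+2)\|\sB\|^2\\
&=2n|\xi|^2-2\Bigl(\sum_i\xi_i\Bigr)^2-(n+1)F,
\end{align*}
which is~\eqref{lap}.

The commutator $[\sA,\sB]$ is real symmetric, so the left side
of~\eqref{grad} is $16\tr([\sA_\xi,\sB_\xi][\sA_x,\sB_x])$. Let
$Z_\xi=\xi^2M-2\xi M\xi+M\xi^2$, whose entries are
$(\xi_i-\xi_j)^2M_{ij}$. With $\Xi=U\xi U^*$,
\[
\bar UZ_\xi U^*=\bar\Xi^2-2\bar\Xi\,\Xi+\Xi^2
=-4\sB_\xi^2-2i[\sA_\xi,\sB_\xi].
\]
Thus the right side of~\eqref{grad} is
\[
4\operatorname{Re}\tr(Z_\xi Z_x^*)=64\tr(\sB_\xi^2\sB_x^2)
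+16\tr([\sA_\xi,\sB_\xi][\sA_x,\sB_x]).
\]
The first term is nonnegative, because $-\sB_\xi^2$ and $-\sB_x^2$ are
positive semidefinite.
\end{proof}

\begin{lemma}\label{radial}
With $\lambda_0=2(n+1)$ and $a_{ij}=x_i-x_j$,
\[
(x,\nabla R(x))\ge\sum_{i<j}\frac{a_{ij}^2}{a_{ij}^2+\lambda_0}.
\]
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the average over $U$ with weight
$e^{-F_x/8}$, and let $w_{ij}=\langle|M_{ij}|^2\rangle$. By
Lemma~\ref{matrix} and~\eqref{F},
\[
(x,\nabla R(x))=\tfrac14\langle F_x\rangle=\tfrac12\sum_{i<j}a_{ij}^2w_{ij}.
\]
Invariance of Haar measure gives
$\langle\partial_l^2F_\xi\rangle=\frac18\langle\partial_lF_\xi\,\partial_lF_x\rangle$.
By Lemma~\ref{gamma}, the inequality
\begin{equation}\label{ward}
2\sum_{i<j}q_{ij}\le\sum_{i<j}q_{ij}(a_{ij}^2+\lambda_0)w_{ij}
\end{equation}
holds whenever $q_{ij}=(\xi_i-\xi_j)^2$. It therefore holds for positive
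mixtures of such arrays; these are the arrays of negative type of
Schoenberg~\cite{Sch}. Adding the choices $\xi_i=\cos\omega x_i$ and
$\xi_i=\sin\omega x_i$, we may take $q_{ij}=1-\cos\omega a_{ij}$. Hence
we may take
\[
q_{ij}=\int_0^\infty(1-\cos\omega a_{ij})\sqrt{\lambda_0}\,
e^{-\omega\sqrt{\lambda_0}}\,d\omega=\frac{a_{ij}^2}{a_{ij}^2+\lambda_0}.
\]
With this choice the right side of~\eqref{ward} is $2(x,\nabla R(x))$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{range} and~\ref{hazard}]
Up to an additive constant, the logarithm of the ratio in
Theorem~\ref{hazard} is
\begin{equation}\label{logratio}
\frac12\sum_{i<j}\log\left(1+\frac{a_{ij}^2}{\lambda t}\right)-R(x/\sqrt t).
\end{equation}
This tends to 0 as $t\to\infty$. By Lemma~\ref{radial}, it is
nondecreasing in $t$ if $\lambda\ge\lambda_0$.

Averaging~\eqref{lap} over Haar measure gives $\E F_x/(8t)=\nu$. Thus
Lemma~\ref{matrix} shows that, for fixed $x$,
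\begin{equation}\label{expand}
R(x/\sqrt t)=\nu+O(t^{-2})=\sum_{i<j}\frac{a_{ij}^2}{2\lambda_0t}+O(t^{-2}).
\end{equation}
If $\lambda<\lambda_0$, then~\eqref{logratio} is positive for large $t$,
so it is not nondecreasing. This proves Theorem~\ref{hazard}.

Monotonicity for $\lambda=\lambda_0$, and Jensen's inequality in
Lemma~\ref{matrix}, give
\begin{equation}\label{sandwich}
\frac12\sum_{i<j}\log\left(1+\frac{a_{ij}^2}{2(n+1)t}\right)
\le\log\frac{G(x,t)}{P(x,t)}\le\nu.
\end{equation}
The bounds in Theorem~\ref{range} follow from
$\prod(1+z_k)\ge1+\sum z_k$ and $\log(1+z)\ge z-z^2/2$. Its last
statement follows because $\sum_{i<j}a_{ij}^2=n\sum_i(x_i-\bar x)^2$.
\end{proof}

Formulas \eqref{expand} and~\eqref{sandwich} also prove all of
Theorem~\ref{main} except the bound $\theta\le K$.

\section{Monotonicity in a general chamber}

Theorem~\ref{hazard} compares points on the same ray. To bound $\theta$
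from above, we need to move some particles away while keeping the others
fixed. Call a function $g$ on $\Ch$ {\em decreasing} if
$g(x+\xi)\le g(x)$ for all $x\in\Ch$ and $\xi\in\overline\Ch$. In this
section $W$ is any irreducible finite Coxeter group, and
\[
\lambda=18H,\qquad
v(x,t)=\prod_{\alpha\in\Phi}\frac{\alpha(x)}{\sqrt{\alpha(x)^2+\lambda t}}.
\]

\begin{thm}\label{mono}
For each $t>0$, the function $P(x,t)/v(x,t)$ is decreasing.
\end{thm}

\subsection{The error in the heat equation}

\begin{lemma}\label{error}
The function $V=(\frac12\nabla^2v-\partial_tv)/v$ is decreasing in $x$,
and $tV$ is bounded.
\end{lemma}

\begin{proof}
Put $s=\lambda t$, $k(a)=s/(a(a^2+s))$, and
$p_\alpha=s/(\alpha(x)^2+s)$. Each $p_\alpha$ is decreasing, with values
in $[0,1]$. The function $f(a)=a/\sqrt{a^2+s}$ satisfies $f'/f=k$ and
$f''/f=-3s/(a^2+s)^2$. Hence
\begin{equation}\label{V}
sV=\frac\lambda2\sum_\alpha p_\alpha-3\sum_\alpha p_\alpha^2+\sum_\Pi\Theta_\Pi,
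\quad
\Theta_\Pi=s\!\sum_{\{\alpha,\beta\}\subset\Pi}\!(\alpha,\beta)k(\alpha(x))k(\beta(x)).
\end{equation}
Here $\Pi$ runs over the planes spanned by two roots, and the inner sum
is over unordered pairs of distinct positive roots. The roots in $\Pi$
form a dihedral system; let $d=d_\Pi$ of them be positive. Applying
\eqref{casimir} with $x=\alpha$, in $W$ and in each plane, gives
\begin{equation}\label{planes}
\sum_{\Pi\ni\alpha}(d_\Pi-2)=H-2.
\end{equation}

If $d=2$, then $\Theta_\Pi=0$. If $d=3$, the roots are $\alpha$, $\beta$
and $\alpha+\beta$. Since $1/k(a)+1/k(b)-1/k(a+b)=-3ab(a+b)/s$, we get
\[
\Theta_\Pi=-3p_\alpha p_\beta p_{\alpha+\beta}.
\]

If $d\ge4$, take polar coordinates $(\rho,\varphi)$ in $\Pi$ in which
the positive roots are $\sqrt2\rho\sin(\varphi+j\pi/d)$ for $0\le j<d$.
Define $\eta>0$ by $s=2\rho^2\sinh^2\eta$. Since
$d\rho^2=\sum_{\alpha\in\Pi}\alpha(x)^2$, the function $\eta$ is
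decreasing. We use $\prod_j\sin(\zeta+j\pi/d)=2^{1-d}\sin d\zeta$ at
$\zeta=\varphi$ and $\zeta=\varphi+i\eta$ to obtain
\[
g:=\prod_{\alpha\in\Pi}f(\alpha(x))=\frac{\sin d\varphi}{\sqrt N},\qquad
N=\sin^2d\varphi+\sinh^2d\eta.
\]
With $\psi=\sinh d\eta\cosh d\eta/N$, we have $g_\eta/g=-d\psi$ and
\[
\frac{g_{\eta\eta}}g=d^2\left(3\psi^2-\frac{1+2\sinh^2d\eta}N\right),\qquad
\frac{g_{\varphi\varphi}}g=d^2\left(-3\psi^2+\frac{2\sinh^2d\eta}N\right).
\]
Let $z=\tanh\eta$. Then $\rho\partial_\rho=-z\partial_\eta$, so
$q:=\sum_{\alpha\in\Pi}p_\alpha=\rho\,\partial_\rho\log g=dz\psi$, and
\[
\tfrac s2\nabla^2g=\sinh^2\eta\,
\bigl(g_{\varphi\varphi}+z^2g_{\eta\eta}+z(1-z^2)g_\eta\bigr)
=(-3q^2+q\,b(\eta))\,g,
\]
where
\[
b(\eta)=z^2\left(1-\frac{d\sinh2\eta}{\sinh2d\eta}\right)+2z(d\tanh d\eta-z).
\]
Since also
$\frac s2\nabla^2g/g=\Theta_\Pi-3\sum_{\alpha\in\Pi}p_\alpha^2$, we
conclude that
\[
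\Theta_\Pi=-6\sum_{\{\alpha,\beta\}\subset\Pi}p_\alpha p_\beta+q\,b(\eta).
\]
Both terms of $b$ are bounded, nonnegative and nondecreasing in $\eta$.
For the first, this holds because $\sinh2d\eta/\sinh2\eta$ increases
from $d$. The second vanishes at 0 and has derivative
$2z'(d\tanh d\eta-2z)+2dz(\tanh d\eta)'\ge0$. Thus $q\,b(\eta)$ is a
bounded decreasing function of $x$.

What remains of~\eqref{V} after removing the terms $q\,b(\eta)$ is a
polynomial in the $p_\alpha$. Consider its partial derivative in
$p_\alpha$ on the unit cube. A plane through $\alpha$ contributes at
least $-3$ if $d=3$, and at least $-6(d-1)$ if $d\ge4$; both are at
least $-9(d-2)$. By~\eqref{planes}, the derivative is at least
$9H-6-9(H-2)>0$. So the polynomial is also a bounded decreasing function
of $x$.
\end{proof}

\subsection{The transformed motion}

We now transform Brownian motion by $v$ and couple two copies of the
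result, as is commonly done for Dyson's process~\cite[Section 4.3]{AGZ}.

\begin{proof}[Proof of Theorem~\ref{mono}]
Fix $T>t$. Let $X$ be Brownian motion from $x$, with exit time $\tau$
from $\Ch$. By It\^o's formula and Lemma~\ref{error}, the process
\[
\frac{v(X_u,T-u)}{v(x,T)}\exp\left(-\int_0^uV(X_{u'},T-u')\,du'\right),
\qquad 0\le u\le t,
\]
stopped at $\tau$, is a bounded nonnegative martingale which vanishes at
$\tau$. Use its value at time $t$ as a density. By Girsanov's theorem,
under the new measure $Q_x$ the path stays in $\Ch$ up to time $t$ and
solves
\begin{equation}\label{sde}
dX_u=d\omega_u+\sum_{\beta\in\Phi}k_u(\beta(X_u))\,\beta\,du,
\end{equation}
where $\omega$ is a Brownian motion and $k_u$ is the function $k$ with
$s=\lambda(T-u)$. Moreover,
\begin{equation}\label{fk}
\frac{\E_x[v(X_t,T-t);\,\tau>t]}{v(x,T)}
=\E_{Q_x}\exp\int_0^tV(X_u,T-u)\,du.
\end{equation}

The drift in~\eqref{sde} is locally Lipschitz in $\Ch$, so solutions are
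pathwise unique. We may therefore construct solutions $X$ and $X'$ from
$x$ and $x+\xi$, where $\xi\in\overline\Ch$, using the same $\omega$.
Their difference $Z=X'-X$ satisfies
\[
\frac{dZ}{du}=-\sum_\beta w_\beta\,\beta(Z)\,\beta,\qquad
w_\beta=\int_0^1-k_u'(\beta(X+aZ))\,da.
\]
Let $\alpha_1,\ldots,\alpha_r$ be the simple roots, and write
$\beta=\sum_jn_j(\beta)\alpha_j$ with $n_j(\beta)\ge0$. The coordinates
$\alpha_i(Z)$ satisfy a linear system whose $(i,j)$ coefficient is
$-\sum_\beta w_\beta(\beta,\alpha_i)n_j(\beta)$.

We claim that this coefficient is nonnegative for $j\ne i$. The root
$\alpha_i$ and the roots orthogonal to it contribute nothing. The other
positive roots come in pairs $\beta$ and
$\beta'=\beta-(\beta,\alpha_i)\alpha_i$, with $(\beta,\alpha_i)>0$. Such
a pair contributes $(\beta,\alpha_i)n_j(\beta)(w_{\beta'}-w_\beta)$. Now
$\beta'<\beta$ on $\Ch$, and $k$ is convex, since
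$k''(a)=2s(s^2+3sa^2+6a^4)/(a^3+sa)^3$. Hence $w_{\beta'}\ge w_\beta$,
which proves the claim.

A linear system with continuous coefficients that are nonnegative off
the diagonal preserves the nonnegative orthant. Thus
$Z_u\in\overline\Ch$ for all $u\le t$, and Lemma~\ref{error} shows
that~\eqref{fk} is decreasing in $x$. As $T\downarrow t$, its left side
tends to $P(x,t)/v(x,t)$.
\end{proof}

We record two consequences. Compare $x$ with $ax$ as $a\to0$, using
Lemma~\ref{convex}. This gives $P/v\le c_W\lambda^{m/2}$, that is,
\begin{equation}\label{Rlower}
R(x)\ge\frac12\sum_{\alpha\in\Phi}\log\left(1+\frac{\alpha(x)^2}{18H}\right).
\end{equation}
Next, given $S\subset\Delta$, choose $\xi$ with $\alpha(\xi)=0$ for
$\alpha\in S$ and $\alpha(\xi)=1$ for the other simple roots. As
$a\to\infty$ we have $P(x+a\xi,1)\to P_S(x,1)$, and so
\begin{equation}\label{parabolic}
P(x,1)\ge P_S(x,1)\prod_{\alpha\in\Phi\setminus\Phi_S}
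\frac{\alpha(x)}{\sqrt{\alpha(x)^2+18H}}.
\end{equation}

\section{Uniform asymptotics}

\subsection{The size of the remainder}

The case $A_{n-1}$ of the following theorem completes the proof of
Theorem~\ref{main}.

\begin{thm}\label{mainW}
For every irreducible finite Coxeter group, every $x\in\Ch$ and every
$t>0$,
\[
P(x,t)=c_W\prod_{\alpha\in\Phi}\frac{\alpha(x)}{\sqrt{t+\theta\,\alpha(x)^2/H}}
\]
for some $\theta$ with $1/18\le\theta\le K$. In particular, along any
sequence of triples $(W,x,t)$, we have $P\sim G$ if and only if
$|\pi x|^2=o(t)$.
\end{thm}

\begin{proof}
The last statement follows from the first and~\eqref{casimir}. For the
first we may take $t=1$. By~\eqref{Rlower}, it remains to show that
$R(x)\le\frac12\sum\log(1+K\alpha(x)^2/H)$. Let
$N=\sum_{\alpha}\min(1,\alpha(x)^2/H)$. We will find $S\subset\Delta$
such that, with $l=m-|\Phi_S|$,
\begin{equation}\label{goodS}
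l\le8N,\qquad|\pi_Sx|^2\le16N,\qquad c_W/c_S\le(K/H)^{l/2}.
\end{equation}
Then \eqref{parabolic}, and Lemma~\ref{convex} applied to the subgroup,
give
\begin{align*}
R(x)&\le R_S(x)+\log\frac{c_W}{c_S}
+\frac12\sum_{\alpha\notin\Phi_S}\log(\alpha(x)^2+18H)\\
&\le KN+\frac12\sum_{\alpha\in\Phi}\log(1+\alpha(x)^2/H).
\end{align*}
This is enough, since for each $K$ there is a $K'$ such that
$(1+z)e^{2K\min(1,z)}\le1+K'z$ for all $z\ge0$.

If $N\ge m/8$, take $S=\emptyset$ and use~\eqref{cbound}. If
$a=\max_\alpha\alpha(x)$ is at most $\sqrt H$, take $S=\Delta$ and
use~\eqref{casimir}. Otherwise,
\[
\frac m8>N\ge\sum_\alpha\frac{\alpha(x)^2}{a^2}=\frac{H|\pi x|^2}{a^2}
\ge\frac H2=\frac mr.
\]
Thus $r>8$, so $W$ is $A_{n-1}$, $B_n$ or $D_n$, with $m\le n^2$ and
$H\le2n$.

Let $c=x_{\lceil n/2\rceil}$ in type $A$, and $c=0$ in the other types.
Let $I=\{i:|x_i-c|\le\sqrt H\}$ and $q=n-|I|$. Each index outside $I$
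occurs in at least $n/2$ roots with $\alpha(x)>\sqrt H$. Indeed, in type
$A$ we use its differences with the particles at or beyond the median,
and otherwise we use the sums $x_i+x_j$. Hence $N\ge qn/4$, and
$q<n/2$.

Let $S$ consist of the simple roots involving only indices in $I$. It
generates the group of the same type on the coordinates in $I$, whose
Coxeter number is at least $|I|\ge H/4$. Each index occurs in fewer than
$2n$ positive roots, so $l\le2qn\le8N$. Every root in $\Phi_S$ has
$\alpha(x)\le2\sqrt H$, so~\eqref{casimir} for the subgroup gives
$|\pi_Sx|^2\le16N$.

Finally, passing from $j-1$ to $j$ coordinates adds $l_j=j-1$, $2j-1$ or
$2j-2$ positive roots in types $A$, $B$, $D$ respectively. It multiplies
the constant $c_W$ by
\[
\frac{2^{-l_j}}{\Gamma(1+l_j/2)}\quad\text{in types $A$, $B$},\qquad
\frac{2^{-l_j}\,\Gamma(j/2)}{\Gamma(j-\frac12)\Gamma(\frac{j+1}2)}
\quad\text{in type $D$}.
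\]
By Stirling's formula, each factor is at most $(K/j)^{l_j/2}$. Only
values $j>|I|\ge H/4$ occur, so this proves~\eqref{goodS}.
\end{proof}

\subsection{The probability at all times}

For $S\subset\Delta$, let $G_S^*$ be obtained from $G_S$ by replacing
the factor of each one-element component $\{\alpha\}$ with
$\erf(\alpha(x)/(2\sqrt t))$. Applying~\eqref{Rlower} to each component,
we have $P\le P_S\le G_S^*\le G_S$. Let
$\Psi(x,t)=\min_{S\subset\Delta}G_S^*(x,t)$. Theorem~\ref{blocks} is the
case $A_{n-1}$ of the following result.

\begin{thm}\label{blocksW}
There is an absolute constant $T$ such that, for every Weyl group, every
$x\in\Ch$ and every $t>0$,
\[
\Psi(x,Tt)\le P(x,t)\le\Psi(x,t).
\]
\end{thm}

We have just proved the upper bound. For the lower bound we may assume
that $t=1$ and that $W$ is irreducible, and we must find an $S$ with
$P(x,1)\ge G_S^*(x,T)$. We will use the fact that, for each $K$ and all
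sufficiently large $T$,
\begin{equation}\label{erf}
Ke^{-a^2/32}\le-\log\erf(a/(2\sqrt T))\qquad\text{for all }a\ge1.
\end{equation}
Indeed, for $T\ge16$ the right side is at least $\erfc(a/8)$, which
settles all large $a$. On a bounded range of $a$, it tends to infinity
uniformly with $T$.

For the classical groups, we divide the particles into blocks and apply
\eqref{mid} with a point $y$ which is evenly spaced within each block.

\subsubsection{Choosing the blocks}

Call a particle {\em free} if it has not yet been put in a block. While
there are free particles, repeat the following step.

Let $d$ be the largest integer such that some closed interval of length
$\sqrt d$ contains at least $d$ free particles. By maximality,
\begin{equation}\label{packing}
\text{no closed interval of length $\sqrt d$ has more than $d$ free particles.}
\end{equation}
If $d\ge2$, let $c$ be the position of one of those $d$ particles. If
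$d=1$, stop, unless the type is $B$ and particle $n$ is free with
$x_n<1$; in that case let $c=x_n$. In types $B$ and $D$, if
$c<7\sqrt d$, replace $c$ by $4\sqrt d$ and call the new block a {\em
wall block}. The new block $I$ consists of the free particles in
$[c-\rho,c+\rho]$, for a radius $\rho\in[4\sqrt d,5\sqrt d]$ to be
chosen. It contains the original $d$ particles, so $d\le|I|\le10d$
by~\eqref{packing}. The value of $d$ never increases from one step to
the next.

Writing $g_{ij}=|x_i-x_j|$, we choose $\rho$ so that
\begin{equation}\label{cut}
\sum_{i\in I}\ \sum_{j\notin I\text{ free}}
\frac d{g_{ij}(g_{ij}+\sqrt d)}\le70d^2.
\end{equation}
To see that this is possible, choose $\rho$ uniformly at random, as in
random partitions of metric spaces~\cite{Ba}. The probability that
$i\in I$ and $j\notin I$ is at most
$\min(1,g_{ij}/\sqrt d)\le2g_{ij}/(g_{ij}+\sqrt d)$. At most $10d$
particles can occur as $i$. For each of them, \eqref{packing} gives
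$\sum_j2d/(g_{ij}+\sqrt d)^2\le4d\sum_{k\ge1}k^{-2}\le7d$. So
\eqref{cut} holds on average.

Let $I'$ be a block chosen after $I$, with center $c'$, or a particle
that remains free at the end, with position $c'$. Then $I'$ lies
entirely on one side of $[c-\rho,c+\rho]$, and $c'$ lies on the same
side of $c$, with
\begin{equation}\label{sep}
|c'-c|\ge3\sqrt d.
\end{equation}
If $I'$ is not a wall block, this holds because $c'$ is the position of
a particle of $I'$, and all of $I'$ is within $5\sqrt d<2\rho$ of it. If
$I'$ is a wall block, then $I$ is not, since a wall block removes all
free particles in $[0,8\sqrt d]$. In this case $c\ge7\sqrt d$, while
$c'\le4\sqrt d$ and $I'$ lies in $[0,9\sqrt d]$.

It follows that each block consists of consecutive indices, and that a
wall block contains the index $n$. Let $\Phi_I$ consist of the roots
$x_i-x_j$ with $i<j$ in $I$; for a wall block, let it consist of all
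positive roots involving only indices in $I$. Then $\Phi_I=\Phi_{S_I}$
for some $S_I\subset\Delta$, and $|\Phi_I|\ge d^2/4$. Each component of
$S_I$ has Coxeter number at least $d$. By~\eqref{cbound}, for $T\ge e$,
\begin{equation}\label{blockG}
-\log G^*_{S_I}(x,T)\ge\sum_{\alpha\in\Phi_I}\log\frac{\sqrt d}{\alpha(x)}
+\frac{d^2}8\log\frac Te.
\end{equation}

\subsubsection{Spreading out the particles}

Define $y$ by placing the particles of each block in $[c,c+\sqrt d]$, in
their original order and with spacing $1/(10\sqrt d)$. Leave the
remaining free particles where they are. By~\eqref{sep}, $y\in\Ch$. A
particle of the block $I$ moves by at most $6\sqrt d$, so the block
contributes at most $90d^2$ to $|x-y|^2/4$.

Assign each positive root to the earliest block containing one of its
indices. Unassigned roots have $\alpha(x)=\alpha(y)$, and contribute
nothing to the sum in~\eqref{mid}. A root assigned to $I$ has
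$|\alpha(x)-\alpha(y)|\le12\sqrt d$, and is of one of three kinds.

First, it may involve an index $i\in I$ and an index $j\notin I$. Then
$\alpha(x)\ge g_{ij}$, and by~\eqref{sep},
\[
\alpha(y)\ge|y_i-y_j|\ge\max(2\sqrt d,\,g_{ij}-12\sqrt d)\ge(g_{ij}+\sqrt d)/8.
\]
By \eqref{ell} and~\eqref{cut}, these roots contribute at most $Kd^2$ in
total.

Second, it may involve only indices in $I$ but lie outside $\Phi_I$.
Then the type is $B$ or $D$ and $I$ is not a wall block, so
$x_i,y_i\ge2\sqrt d$ for $i\in I$. Thus $\alpha(x),\alpha(y)\ge2\sqrt d$,
and by~\eqref{ell} these roots also contribute at most $Kd^2$.

Third, it may lie in $\Phi_I$. Then $\alpha(x)+\alpha(y)\le28\sqrt d$,
so
\[
\ell(\alpha(x),\alpha(y))\le K+\log\frac{\sqrt d}{\alpha(x)}
+\log\frac{\sqrt d}{\alpha(y)}.
\]
The last term is negative unless $\alpha$ is a difference of
coordinates. Its sum over the differences is
$\sum_{i<j}\log(10d/(j-i))\le10d\sum_{k\le10d}\log(10d/k)\le100d^2$.

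Writing $d_I$ for the value of $d$ used for $I$, we have shown that
\begin{equation}\label{spread}
\frac{|x-y|^2}4+\sum_{\alpha\in\Phi}\ell(\alpha(x),\alpha(y))\le
\sum_I\left(Kd_I^2+\sum_{\alpha\in\Phi_I}\log\frac{\sqrt{d_I}}{\alpha(x)}\right).
\end{equation}

\subsubsection{Confining the particles}

Let $e^{-\sigma(a)}$ be the probability that a one-dimensional Brownian
motion from 0 stays in $(-a/4,a/4)$ up to time 1. The standard estimates
for this probability give $\sigma(a)\le K/a^2$ for all $a>0$, and
$\sigma(a)\le Ke^{-a^2/32}$ for $a\ge1$.

At the point $(x+y)/2$, each positive root is at least $\alpha(y)/2$.
The motion from this point therefore survives if each coordinate moves
by less than $\alpha(y)/4$, for every simple root $\alpha$ involving it.
The coordinates are independent, and each root involves at most two of
them. Hence
\[
-\log P((x+y)/2,1)\le2\sum_{\alpha\in\Delta}\sigma(\alpha(y)).
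\]

At most $3|I|$ simple roots are assigned to $I$, and each has
$\alpha(y)\ge1/(10\sqrt{d_I})$. They contribute at most $Kd_I^2$. Each
unassigned simple root has $\alpha(y)=\alpha(x)\ge1$, by the stopping
rule. Since the Coxeter graph is bipartite, some set $S_0$ of mutually
orthogonal unassigned simple roots accounts for at least half of their
contribution. Now \eqref{mid} and~\eqref{spread} give
\[
-\log P(x,1)\le
\sum_I\left(Kd_I^2+\sum_{\alpha\in\Phi_I}\log\frac{\sqrt{d_I}}{\alpha(x)}\right)
+\sum_{\alpha\in S_0}Ke^{-\alpha(x)^2/32}.
\]
Let $S$ be the union of $S_0$ and the $S_I$. These sets involve disjoint
sets of coordinates, so $G_S^*$ is the product of their factors. By
\eqref{erf} and~\eqref{blockG}, the right side is at most
$-\log G_S^*(x,T)$ for a sufficiently large absolute constant $T$. This
proves Theorem~\ref{blocksW} for the classical groups, and hence
Theorem~\ref{blocks}.

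\subsubsection{The exceptional groups}

There are only five of these, so constants may now depend on the group.
Let $S=\{\alpha\in\Delta:\alpha(x)\le1\}$. The values $\alpha(x)$ are
bounded above on $\Phi_S$, and bounded away from 0 on the other positive
roots. Thus~\eqref{parabolic}, applied with the empty set, gives
$P(x,1)\ge K^{-1}\prod_{\alpha\in\Phi_S}\alpha(x)$. If $S\ne\emptyset$,
this is at least $G_S(x,T)\ge G_S^*(x,T)$ for large $T$.

If $S=\emptyset$, let $\alpha$ be a simple root for which $a=\alpha(x)$
is smallest. Then $P(x,1)\ge\max(K^{-1},1-8\erfc(a/2))$, so
$-\log P(x,1)\le Ke^{-a^2/32}$. By~\eqref{erf},
$P(x,1)\ge G^*_{\{\alpha\}}(x,T)$. This completes the proof of
Theorem~\ref{blocksW}.\qed

\subsection{Two examples}

Suppose that $n$ particles start one unit apart, and that $t\ge1$. By
\eqref{cbound} and Stirling's formula, a block of $d\ge2$ particles has
\[
(d/(Kt))^{d(d-1)/4}\le G_I^*(x,t)\le(Kd/t)^{d(d-1)/4}.
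\]
Since $d\log(1+t/d)$ increases with $d$, the left inequality gives
$-\log G_I^*\le Kdn\log(1+t/n)$. Hence $-\log\Psi\le Kn^2\log(1+t/n)$.
For a matching lower bound, use as many blocks of size
$\min(n,\lfloor t/(2K)\rfloor)$ as will fit, or pairs if this size is
less than 2. By Theorem~\ref{blocks}, $-\log P$ is of order
$n^2\log(1+t/n)$, as stated in the introduction.

Theorem~\ref{blocksW} cannot be extended to all finite Coxeter groups.
In the dihedral group with $m$ roots, take $x$ on the bisector of the
chamber with $|x|=m^{3/4}$. Within radius $2|x|$, the chamber lies in a
strip of width $Km^{-1/4}$, so $P(x,1)\le Ke^{-\sqrt m/K}$. For fixed
$T$ and large $m$, however, \eqref{cbound} gives $G(x,T)>1$, and so
$\Psi(x,T)$ is of order $m^{-1/4}$.

\section{Open problems}

We have not found the best upper bound for $\theta$ in
Theorem~\ref{main}. As $t\to0$, $\theta$ tends to
$(n+1)c_n^{4/(n(n-1))}$, which approaches $e^{3/2}/2$ as $n$ grows. Is
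this limit at $t=0$ the supremum of $\theta$ for each $n$?

The proof of Theorem~\ref{hazard} uses the fact that an array of
negative type is a mixture of arrays $\alpha(\xi)^2$, which is special
to type $A$. For other groups, Theorem~\ref{mono} gives monotonicity in
$t$ with $\lambda=18H$. Does it hold with $\lambda=2(H+1)$?

For random walks, the analogue of Grabiner's theorem holds for fixed
$n$, with a different harmonic function~\cite{EK,DW}. If the steps have
exponential moments and the walks start a bounded distance from their
neighbors, does it remain true throughout the range $n^3=o(t)$ suggested
by Theorem~\ref{range}?

\end{document}
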